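\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}

\def\x{{\bf x}}
\def\z{{\bf z}}
\def\K{{\mathcal K}}
\def\G{{\mathcal G}}
\def\PP{{\mathcal P}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Reweighted LP Decoding Thresholds by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Khajehnejad, Dimakis, Hassibi, Vigoda and Bradley that reweighted LP decoding exceeds the strong and weak thresholds established for LP decoding of expander codes. By averaging one inequality over the subsets of the error set, we show that the first linear program of their algorithm already corrects the additional errors. The reweighted program therefore needs no analysis. The proof is self-contained, holds for all weights, and gives explicit gains that do not depend on the block length.
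\end{abstract}

\section{Introduction}

The linear programming (LP) decoder of Feldman, Wainwright and Karger \cite{FWK} looks for the point nearest to the received word in a polytope that contains the code. For codes on expander graphs it has two classical guarantees. Feldman \textit{et al.} \cite{FMSSW} proved a strong threshold, below which every error set is corrected. Daskalakis \textit{et al.} \cite{DDKW} proved a weak threshold, below which almost every error set is corrected.

Khajehnejad \textit{et al.} \cite{KDHVB} proposed solving a second, reweighted program whenever the first has a fractional optimum. Their main result, \cite[Theorem 7.1]{KDHVB}, is that this algorithm exceeds both guarantees by a factor $1+\eps$. Their proof first shows that the guarantees hold with some slack, which they call robustness. It then takes four more steps. It bounds the distance from the fractional optimum to the transmitted word, applies a support recovery lemma from compressed sensing, deduces that most errors can be located, and constructs a dual witness for the second program.

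We replace those four steps by one observation. The LP decoder fails only if some vector of the fundamental cone has at least half of its mass on the error set. A random subset containing most of the error set then carries, on average, nearly half of the mass, and robustness forbids this. So the first program succeeds beyond the stated thresholds, and the algorithm stops there. The same computation handles the strong and the weak threshold. We also prove the required robustness in full. In the strong case we obtain it directly from expansion, with no matching theorem and no LP duality.

The authors of \cite{KDHVB} caution that their gain might come from the method of bounding the thresholds and not from the algorithm. Our proof shows that the gain they prove is indeed available without reweighting. It does not decide whether the actual thresholds of the two decoders differ.

\section{Basic Definitions}

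A binary linear code of length $n$ is described by a factor graph $\G$ joining bits, denoted by $i$, to parity checks, denoted by $j$. Every bit has degree $d_v\ge2$, and the check degrees are arbitrary. We write $N(\cdot)$ for the neighborhood of a node or of a set of nodes. For $1/n\le\alpha\le1$, the graph is an $(\alpha n,\delta d_v)$-expander if $|N(X)|\ge\delta d_v|X|$ for every set $X$ of at most $\alpha n$ bits. A $k$-set is a set of $k$ bits. For a nonnegative vector $\omega\in\mathbb R^n$ and a set $S$ of bits, we put $\omega(S)=\sum_{i\in S}\omega_i$, and $S^c$ denotes the set of remaining bits.

\section{Background}

A codeword $\x^{(c)}$ is sent, the bits of an \emph{error set} $K$ are flipped, and the word $\x^{(r)}$ is received. Let $\PP_j$ be the convex hull of the vectors in $\{0,1\}^n$ that satisfy check $j$, and let $\PP=\bigcap_j\PP_j$. The LP decoder solves
\begin{equation}\label{eq:LP}
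\text{minimize }\ \|\x-\x^{(r)}\|_1\quad\text{subject to }\ \x\in\PP .
\end{equation}
It \emph{corrects} $K$ if, whichever codeword is sent, that codeword is the only minimizer. Otherwise it \emph{fails} on $K$.

Feldman \textit{et al.} \cite{FMSSW} showed that (\ref{eq:LP}) corrects up to $\frac{3\delta-2}{2\delta-1}(\alpha n-1)$ errors on an $(\alpha n,\delta d_v)$-expander, when $\delta>\frac23+\frac1{3d_v}$ and $\delta d_v$ is an integer. They match bits to checks and turn the matching into a solution of the dual program, called a dual witness. Viderman \cite{Vid} shortened the construction and extended it to $\delta>\frac23$. Daskalakis \textit{et al.} \cite{DDKW} built witnesses from the more economical $(p,q)$-matchings. They showed that in a random code almost all sets of a considerably larger size have such a matching. These are the two thresholds that \cite{KDHVB} improves. Liu and Draper \cite{LD} later gave a threshold improvement for a different two-round reweighted decoder.

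Our averaging step has several precedents. The closest are the LP excess lemma of Bazzi, Ghazi and Urbanke \cite{BGU} and its converse, the LP deficiency lemma of Bazzi and Audah \cite{BA}. These trade crossover probability against slack in the decoding program. Theorem \ref{thm:average} below is a trade of the same kind, for the notion of robustness used in \cite{KDHVB}. Its worst-case form corresponds to the familiar fact in compressed sensing that the largest share of $\ell_1$ mass on $k$ coordinates grows at most linearly in $k$; see, e.g., \cite{JN}. Random subsets are also used by Chen \textit{et al.} \cite{CCLO} to carry expansion from small sets to larger ones. What we add is the observation that such a trade makes the analysis of the second program unnecessary, together with a direct proof.

\section{Cone Certificate and Robustness of the LP Decoder}

We recall the fundamental cone \cite{KV} and the robustness property introduced in \cite{KDHVB}. It is convenient to state the latter with a non-strict inequality.

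\begin{definition}
The fundamental cone $\K$ consists of the nonnegative $\omega\in\mathbb R^n$ such that
\begin{equation}\label{eq:cone}
2\omega_i\le\omega(N(j))\qquad\text{for every check $j$ and every } i\in N(j).
\end{equation}
The fundamental cone property $\mathrm{FCP}(S,C)$ holds if every $\omega\in\K$ satisfies $C\,\omega(S)\le\omega(S^c)$, or equivalently $\omega(S)\le\|\omega\|_1/(C+1)$.
\end{definition}

The following standard fact is all that we need to know about the decoder.

\begin{lem}\label{lem:fail}
If the LP decoder fails on $K$, then some $\omega\in\K$ has $\omega(K)=1$ and $\|\omega\|_1\le2$.
\end{lem}

\begin{proof}
Let $\x\ne\x^{(c)}$ be a minimizer of (\ref{eq:LP}), and put $\omega_i=|x_i-x^{(c)}_i|$. The map $\z\mapsto(|z_i-x^{(c)}_i|)_i$ is affine on $[0,1]^n$. On binary vectors it adds $\x^{(c)}$ modulo $2$, so it maps each $\PP_j$ into itself. Hence $\omega\in\PP$. A binary vector satisfying check $j$ cannot have exactly one $1$ in $N(j)$, so it satisfies (\ref{eq:cone}) at $j$. By convexity, $\omega\in\K$. Finally,
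\[
\omega(K^c)-\omega(K)=\|\x-\x^{(r)}\|_1-\|\x^{(c)}-\x^{(r)}\|_1\le0 .
\]
Thus $0<\|\omega\|_1\le2\omega(K)$, and we divide $\omega$ by $\omega(K)$.
\end{proof}

\section{Analysis of LP Robustness}

In the settings of both \cite{FMSSW} and \cite{DDKW}, the fundamental cone property holds with a constant $C>1$ independent of $n$. In each case this follows by adding up inequalities of the form (\ref{eq:cone}).

\subsection{Strong Robustness from Expansion}

The next theorem is proved in Appendix \ref{app:strong}.

\begin{thm}\label{thm:strong}
Let $\G$ be an $(\alpha n,\delta d_v)$-expander with $\frac23<\delta\le1$, and put
\[
\theta=(2\delta-1)d_v,\qquad r=\max\{(1-\delta)d_v,\ \lceil\theta\rceil-1\},\qquad C_s=\theta/r .
\]
Then $C_s>1$, and $\mathrm{FCP}(S,C_s)$ holds whenever $|S|\le\frac{3\delta-2}{2\delta-1}(\alpha n-1)$.
\end{thm}

If $\delta d_v$ is an integer, then $C_s=\theta/(\theta-1)$. This is the constant of \cite[Theorem 5.1]{KDHVB}, where $\delta>\frac23+\frac1{d_v}$ is assumed.

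\subsection{Weak Robustness from Matchings}

The weak threshold is defined through the following certificate.

\begin{definition}[\cite{DDKW}]
Let $S$ be a set of bits, let $Z_i=|N(i)\cap N(S)|$, and let $0\le p,q\le d_v$ be integers. A $(p,q)$-matching on $S$ is a family of pairwise disjoint sets $M_i\subseteq N(i)\cap N(S)$, one for each bit, with
\[
|M_i|=p\quad(i\in S),\qquad |M_i|=\max\{q-d_v+Z_i,\,0\}\quad(i\notin S).
\]
We call $S$ \emph{matched} if it has a $(p,q)$-matching with $2p+q>2d_v$.
\end{definition}

The condition $2p+q>2d_v$ is the one under which \cite{DDKW} obtains a dual witness. The next lemma is essentially \cite[Lemma 5.2]{KDHVB}. We keep the double count used there, and give it in Appendix \ref{app:weak}.

\begin{lem}\label{lem:weak}
If $S$ has a $(p,q)$-matching, then $(2p-d_v)\,\omega(S)\le(d_v-q)\,\omega(S^c)$ for all $\omega\in\K$. In particular, $\mathrm{FCP}(S,1+1/d_v)$ holds for every matched set $S$.
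\end{lem}

\section{An Implication of LP Robustness}

We now show that robustness at one size forces exact recovery at a larger size. Neither expansion nor regularity is used in this step.

\begin{thm}\label{thm:average}
Let $0<\eps<(C-1)/2$, so that
\[
\Delta:=\frac1{1+\eps}-\frac2{C+1}
\]
lies in $(0,1)$. Let $1\le k\le n$, and suppose that $\mathrm{FCP}(S,C)$ holds for all but a fraction $\eta$ of the $k$-sets $S$. Then for every $\ell\le\min\{(1+\eps)k,n\}$, the LP decoder fails on at most a fraction $\eta/\Delta$ of the $\ell$-sets. In particular, if $\eta=0$, it corrects all of them.
\end{thm}

\begin{proof}
Call a $k$-set $S$ \emph{bad} if $\mathrm{FCP}(S,C)$ does not hold. Let $K$ be an $\ell$-set on which the decoder fails, and take $\omega$ from Lemma \ref{lem:fail}. Then $\omega(K)=1$, while $\omega(S)\le2/(C+1)$ for every $k$-set $S$ that is not bad.

Suppose that $\ell\ge k$, and let $b(K)$ denote the fraction of $k$-subsets of $K$ that are bad. A uniformly random $k$-subset $S$ of $K$ contains each bit of $K$ with probability $k/\ell$, and always has $\omega(S)\le1$. Therefore
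\[
\frac1{1+\eps}\ \le\ \frac k\ell\ =\ \mathbb E\,\omega(S)\ \le\ \frac2{C+1}+b(K).
\]
So $b(K)\ge\Delta$ whenever the decoder fails on $K$. A uniform $k$-subset of a uniform $\ell$-set is a uniform $k$-set, so the mean of $b$ over all $\ell$-sets is at most $\eta$. Markov's inequality gives the bound.

If $\ell<k$, then every $k$-set $S\supseteq K$ is bad, since $\omega(S)\ge1$. A uniform $k$-superset of a uniform $\ell$-set is also uniform, so the fraction of failures is at most $\eta\le\eta/\Delta$.
\end{proof}

\section{The Reweighted LP Algorithm and Improved Thresholds}

We first fix the two provable thresholds that are to be exceeded. As in \cite{KDHVB}, they are the ones delivered by the dual witness constructions of \cite{FMSSW} and \cite{DDKW}.

\begin{definition}[Provable thresholds]\label{def:thresholds}
For an $(\alpha n,\delta d_v)$-expander with $\frac23<\delta\le1$, the strong threshold $p^*_{sd}$ is given by
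\[
p^*_{sd}\,n=\Big\lfloor\frac{3\delta-2}{2\delta-1}(\alpha n-1)\Big\rfloor .
\]
For any code, a provable weak threshold $p^*_{wd}$ is a fraction such that almost all sets of size $p^*_{wd}\,n$ are matched. We write $\eta$ for the proportion that are not, so that $\eta\to0$ as $n\to\infty$ along the family of codes.
\end{definition}

The decoder of \cite{KDHVB} has parameters $\lambda_1<0<\lambda_2$ and runs as follows.

\begin{alg}\label{alg}\mbox{}
\begin{enumerate}
\item Compute a minimizer $\x^{(p)}$ of (\ref{eq:LP}). If it is integral, return it.
\item Otherwise, rank the bits by $|x^{(r)}_i-x^{(p)}_i|$, and take a set $L$ of prescribed size from one end of the ranking.
\item Return a minimizer over $\PP$ of $\lambda_1\|(\x-\x^{(r)})_L\|_1+\lambda_2\|(\x-\x^{(r)})_{L^c}\|_1$, where a subscript restricts a vector to the indicated bits.
\end{enumerate}
\end{alg}

The listing in \cite{KDHVB} puts the smallest deviations in $L$, while the analysis there uses the largest. The following theorem, which is \cite[Theorem 7.1]{KDHVB} with explicit constants, holds for either choice.

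\begin{thm}\label{thm:main}
Let $\lambda_1<0<\lambda_2$ be arbitrary.
\begin{enumerate}
\item[(a)] If $0<\eps_1<(C_s-1)/2$, then Algorithm \ref{alg} corrects every error set of size at most $(1+\eps_1)p^*_{sd}\,n$.
\item[(b)] If $0<\eps_2<1/(2d_v)$, then Algorithm \ref{alg} corrects almost all error sets of any given size at most $(1+\eps_2)p^*_{wd}\,n$. The fraction of exceptions is at most
\[
\Big(\frac1{1+\eps_2}-\frac{2d_v}{2d_v+1}\Big)^{-1}\eta .
\]
\end{enumerate}
Both statements already hold for the LP decoder (\ref{eq:LP}).
\end{thm}

\begin{proof}
The empty error set is always corrected, so we may assume that the thresholds are positive. By Theorem \ref{thm:strong}, the hypothesis of Theorem \ref{thm:average} holds with $k=p^*_{sd}\,n$, $C=C_s$ and no exceptional sets. By Lemma \ref{lem:weak}, it holds with $k=p^*_{wd}\,n$, $C=1+1/d_v$ and exceptional fraction $\eta$. This gives (a) and (b), respectively, for the LP decoder. Whenever that decoder corrects the error set, Algorithm \ref{alg} returns $\x^{(c)}$ in its first step.
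\end{proof}

When $\delta d_v$ is an integer, one may take $\eps_1=1/(2d_v)$. The range of $\eps_2$ does not depend on $p^*_{wd}$, so for large $n$ nothing is lost if $p^*_{wd}$ is rounded or is defined as a supremum. The bound in (b) is linear in $\eta$, so it can be averaged over a random code, as in the setting of \cite{DDKW}. If one prefers to define $p^*_{sd}$ as the largest fraction at which every set is matched, the strong statement is the case $\eta=0$ of (b).

More generally, Theorem \ref{thm:average} covers any threshold at which the fundamental cone property holds with some $C>1$, and that is the starting point of the argument in \cite{KDHVB}. That argument locates a fraction $1-2\frac{C+1}{C-1}\eps$ of the errors \cite[Theorem 6.2]{KDHVB}. This fraction is positive only for $\eps<\frac{C-1}{2(C+1)}$, which is inside our range $\eps<\frac{C-1}2$.

We close with a comment on Definition \ref{def:thresholds}. The wording in \cite{KDHVB} is informal, and we have given it the meaning used in the proof there. One cannot instead allow arbitrary dual witnesses. A dual witness for $K$ is an edge labeling in which any two labels at a check have nonnegative sum and the labels at bit $i$ sum to less than $\gamma_i$, where $\gamma_i=-1$ on $K$ and $\gamma_i=1$ elsewhere. Such a labeling exists exactly when LP decoding succeeds \cite[Theorem 3.2]{BGU}. That reading would thus refer to the actual LP thresholds, which \cite{KDHVB} does not claim to exceed.

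It would also make the statement false. Take the repetition code whose $i$th check joins bits $i$ and $i+1$ modulo $n$. If $|K|<n/2$, the mean $g$ of the $\gamma_i$ is positive. Put $f_i=\sum_{h\le i}(\gamma_h-g)$, and label the edges from check $i$ to bits $i$ and $i+1$ by $f_i$ and $-f_i$. The labels at bit $i$ sum to $\gamma_i-g$, so this is a dual witness, and both thresholds would tend to $1/2$. But $\PP$ is the segment between the two codewords. Hence Algorithm \ref{alg} returns the wrong codeword in its first step whenever $|K|>n/2$.

\appendix

\section{Proof of Theorem \ref{thm:strong}}\label{app:strong}

The first count below is adapted from \cite{FMSSW,Vid}. In place of the matching and dual witness used there, we use a weighted form of expansion, in the spirit of Berinde \textit{et al.} \cite{BGIKS}.

Since $\delta>\frac23$ and $d_v\ge2$, we have $0<r<\theta$, so $C_s>1$. Put $s=\lfloor\alpha n\rfloor$. The hypothesis gives $|S|<\frac{3\delta-2}{2\delta-1}s$, which rearranges to
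\[
(1-\delta)d_vs<\theta\,(s-|S|).
\]
Let $T$ consist of the $s-|S|$ bits outside $S$ with the largest values of $Z_i=|N(i)\cap N(S)|$, and let $W=S\cup T$. A bit $i\in T$ has $d_v-Z_i$ neighbors outside $N(S)$, so
\[
\delta d_vs\le|N(W)|\le d_vs-\sum_{i\in T}Z_i .
\]
By the last two displays, the mean of $Z_i$ over $T$ is less than $\theta$. By the choice of $T$, every $i\notin W$ has $Z_i<\theta$. As $Z_i$ is an integer, $Z_i\le r$ for all $i\notin W$.

Now fix $\omega\in\K$. For $X\subseteq W$, let $m_j(X)$ be the largest entry of $\omega$ on $N(j)\cap X$, or $0$ if this set is empty. Applying expansion to the level sets $X_t=\{i\in X:\omega_i>t\}$ gives
\begin{equation}\label{eq:level}
\sum_jm_j(X)=\int_0^\infty|N(X_t)|\,dt\ \ge\ \delta d_v\int_0^\infty|X_t|\,dt=\delta d_v\,\omega(X).
\end{equation}
At each check $j$ we have
\[
m_j(S)+m_j(W)\le
\begin{cases}
\omega(N(j)), & j\in N(S),\\
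\omega(N(j)\cap W), & j\notin N(S).
\end{cases}
\]
The first case follows from (\ref{eq:cone}), and the second from $m_j(S)=0$. Sum over $j$. On the right, a bit of $W$ is counted $d_v$ times and any other bit $Z_i\le r$ times. Using (\ref{eq:level}) on the left, we get
\[
\delta d_v\big(\omega(S)+\omega(W)\big)\le d_v\,\omega(W)+r\,\omega(W^c).
\]
Since $\omega(W)=\omega(S)+\omega(T)$, it follows that
\[
\theta\,\omega(S)\le(1-\delta)d_v\,\omega(T)+r\,\omega(W^c)\le r\,\omega(S^c),
\]
which is $\mathrm{FCP}(S,C_s)$. \qed

\section{Proof of Lemma \ref{lem:weak}}\label{app:weak}

Let $M=\bigcup_{i\in S}M_i$. A bit $i\notin S$ has at most $Z_i-|M_i|\le d_v-q$ neighbors in $M$. Summing (\ref{eq:cone}) over $i\in S$ and $j\in M_i$ gives
\[
2p\,\omega(S)\le\sum_{j\in M}\omega(N(j))\le d_v\,\omega(S)+(d_v-q)\,\omega(S^c),
\]
which is the first claim. If $2p+q>2d_v$, then $2p-d_v\ge d_v-q+1$, and so
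\[
\omega(S)\le\frac{d_v-q}{d_v-q+1}\,\omega(S^c)\le\frac{d_v}{d_v+1}\,\omega(S^c).
\]
This is $\mathrm{FCP}(S,1+1/d_v)$. \qed

\end{document}
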